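\documentclass[reqno]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\begin{document}
\title{Direct proofs of two theorems of Lazarev on multiplicative maps of ring spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Lazarev proved that the loops on a space of $A_\infty$-maps form a
space of derivations, and that each multiplicative operation on
$MU$ has exactly one $A_\infty$-lift which is rationally a map of
commutative algebras. We give short proofs of both theorems. The
first comes from an explicit zigzag through a crossed product with
the group of real numbers. For the second we write the lift down
as a product of maps out of free algebras on one generator.
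\end{abstract}
\maketitle

\section{Introduction}
Our aim is to prove the two main theorems of Lazarev's paper
\cite{L2} by direct constructions. Section 2 recalls derivations
and proves two elementary facts about tensor algebras. Sections 3
and 4 treat one theorem each and can be read independently.

The first result (Theorem \ref{loops}, which is
\cite[Theorem 4.3]{L2}) identifies the $d$-fold loops on the space
of algebra maps $A\to B$ with a space of derivations. Lazarev
reduces it to the statement that $B^{S^d}$ is a trivial
square-zero extension of $B$, and proves that statement by
following a class through Hochschild cohomology spectral
sequences. Klein and Tilson \cite[Proposition 4.7]{KT} give
another argument, due to Mandell, which analyses the forgetful map
from algebra maps to module maps. Heuts and Land \cite{HL} obtain
a generalization to $E_n$-algebras by comparing suspension with
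the bar construction. We exhibit the equivalence as a pair of
strict algebra maps given by formulas. The idea behind them is the
classical one that products vanish on a suspension because
supports can be moved apart. A crossed product builds this motion
into the multiplication, so that no higher homotopies are needed.

The second result (Theorem \ref{main}, which contains
\cite[Theorem 5.4]{L2}) provides canonical $A_\infty$-lifts of
multiplicative operations on $MU$. The original proof climbs the
Postnikov tower of $MU$, using obstruction theory for algebras,
the first theorem, and computations of topological Hochschild
cohomology. Chadwick and Mandell \cite[Theorem 1.2]{CM} later
showed that there are even $E_2$-lifts. Their methods are a
structured Thom isomorphism (see also \cite{AB}), Postnikov towers
of $E_n$-algebras and the cohomology of the deloopings of $BU$.
Their theorem does not single out a lift.

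We need none of these tools. The only facts about $MU$ that enter
are that it is commutative and that $E_*MU$ is a polynomial ring
when $E$ is complex orientable. They imply that $E\wedge MU$ is,
as an associative $E$-algebra, a smash product of free algebras on
one generator, and the lift is obtained by specifying the images
of the generators. Multiplying maps from such free algebras into a
commutative ring is a device familiar from Hill, Hopkins and
Ravenel \cite[Section 2.4]{HHR}, and the passage from $MU$ to
$E\wedge MU$ also occurs in \cite[Section 3]{CM}. As in \cite{L2},
uniqueness rests on the absence of torsion and on the surjectivity
of certain maps of fundamental groups. Here the surjectivity is
automatic, because the fibrations involved have sections.

\smallskip
\emph{Notations.} We use the topological model categories of
modules, algebras and commutative algebras of
\cite[Chapter VII]{EKMM}, in which all objects are fibrant. The
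ground ring is a $q$-cofibrant commutative $S$-algebra $R$, and
$\wedge$ means $\wedge_R$; in Section 4 it is $S$. We write
$F_{R-alg}(A,B)$ for the space of algebra maps and $A^e$ for
$A\wedge A^{op}$. Morphisms in the homotopy categories of
associative and of commutative algebras are written $[A,B]_a$ and
$[A,B]_c$. The set of homotopy classes of maps of spectra which
preserve unit and product up to homotopy is $Mult(A,B)$.

\section{Derivations and tensor algebras}
Let $A$ be a $q$-cofibrant $R$-algebra and $\Omega_A$ a
$q$-cofibrant model of the homotopy fibre of the bimodule map
$A\wedge A\to A$. For an $A$-bimodule $M$ put
${\bf Der}_R(A,M)=F_{A^e}(\Omega_A,M)$. If ${\bf THH}_R(A,M)$
denotes the derived spectrum of bimodule maps $A\to M$, there is a
fibre sequence
\begin{equation}\label{thh}
{\bf THH}_R(A,M)\longrightarrow M\longrightarrow{\bf Der}_R(A,M).
\end{equation}
Derivations may also be defined as maps into a square-zero
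extension. That the two definitions agree is standard; see
\cite{L1}, \cite[Section 8]{DS}, \cite[4.1 and 4.3]{KT} or
\cite[Theorem 7.3.5.1]{HA}. The precise statement is as follows.

\begin{prop}\label{der}
Let $f:A\to B$ be a map of $R$-algebras, $M$ a $B$-bimodule and
$B\vee M$ the trivial square-zero extension. The homotopy fibre
over $f$ of $F_{R-alg}(A,B\vee M)\to F_{R-alg}(A,B)$ is weakly
equivalent to $\Omega^\infty{\bf Der}_R(A,M)$.
\end{prop}

For an $A$-bimodule $N$ let
$T_A(N)=A\vee N\vee(N\wedge_AN)\vee\ldots$ be the tensor algebra.
In particular $T(X)=T_R(X)$ is the free algebra on an $R$-module
$X$. In the next two lemmas, both well known, $X$ is a cell
$R$-module.

\begin{lem}\label{res}
For $T=T(X)$ there is a cofibre sequence of $T$-bimodules
\[T\wedge X\wedge T\stackrel{\delta}{\longrightarrow}T\wedge T
\stackrel{\mu}{\longrightarrow}T,\]
where $\mu$ is the product and $\delta$ is given on $X$ by
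$x\mapsto x\wedge1-1\wedge x$.
\end{lem}
\begin{proof}
The composite is null on $X$, hence null as a bimodule map. In
word length $n$ the three terms are wedges of $n$, $n+1$ and $1$
copies of $X^{\wedge n}$. The matrices of the two maps are those
of the augmented chain complex
$\mathbb Z^n\to\mathbb Z^{n+1}\to\mathbb Z$ of an interval with
$n$ edges. So the sequence is split short exact on homotopy
groups.
\end{proof}

\begin{lem}\label{adj}
Let $N\to A\wedge X$ be a cell approximation of $A$-bimodules.
Then $A\to T_A(N)$ is a $q$-cofibration of algebras, and
\[w:T_A(N)\longrightarrow T_A(A\wedge X)=A\wedge T(X)\]
is a weak equivalence. For any algebra $C$ the restriction
$F_{R-alg}(T_A(N),C)\to F_{R-alg}(A,C)$ is a Serre fibration. Its
fibre over $f$ is the space of bimodule maps $N\to C$, where $A$
acts on $C$ through $f$.
\end{lem}
\begin{proof}
The functor $T_A$ is left adjoint to the forgetful functor from
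algebras under $A$ to $A$-bimodules, which preserves fibrations,
weak equivalences and cotensors. This gives everything except the
claim about $w$. The unit of $A$ is a $q$-cofibration of modules
\cite[VII.6]{EKMM}, so $N$ is $q$-cofibrant as a right $A$-module,
as is $A\wedge X$. Their smash powers over $A$ are therefore the
derived ones, and $w$ is a weak equivalence on each summand.
\end{proof}

\section{Loops on mapping spaces}
Let $B$ be any $R$-algebra and $d\geq1$. Write
$S^d=\mathbb R^d\cup\{\infty\}$. The cotensor
$B^{S^d}=F(S^d_+,B)$ has the pointwise product, and evaluation at
$\infty$ makes it an algebra over $B$. As a model of the bimodule
$\Sigma^{-d}B$ we take $\Omega^dB=F(I^d/\partial I^d,B)$, where
$I=[0,1]$.

\begin{prop}\label{zig}
There are weak equivalences of $R$-algebras over $B$, natural in
$B$,
\[B^{S^d}\stackrel{i}{\longrightarrow}D
\stackrel{j}{\longleftarrow}B\vee\Omega^dB.\]
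\end{prop}
\begin{proof}
Put $e=(1,0,\ldots,0)$. The additive topological group
$G=\mathbb R$ acts on $B^{S^d}$ by the algebra automorphisms
$(\tau_su)(x)=u(x-se)$. Let $D=B^{S^d}\wedge G_+$ be the crossed
product, with unit $(1,0)$ and multiplication
\[(u,s)(v,t)=(u\cdot\tau_sv,\;s+t).\]
This formula and those below define strict maps of modules, since
they repeat or add only variables which range over spaces. The
product is associative: both bracketings of $(u,s)(v,t)(z,r)$ give
$(u\cdot\tau_sv\cdot\tau_{s+t}z,\,s+t+r)$. As $G$ fixes $\infty$,
the map $D\to B$, $(u,s)\mapsto u(\infty)$, is an algebra map.

Let $c:S^d\to I^d/\partial I^d$ collapse the complement of the
open cube $(0,1)^d$. Regarding $b\in B$ as a constant function,
define
\[i(u)=(u,0),\qquad j(b)=(b,0),\qquad
j(m)=(m\circ c,\,1)\quad\text{for }m\in\Omega^dB.\]
Both are maps over $B$, and $i$ is visibly multiplicative. Since
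$G$ fixes constant functions, $j$ respects products in which one
factor comes from $B$. On the remaining summand
$\Omega^dB\wedge\Omega^dB$ we have
\[j(m)j(m')=\bigl(x\mapsto m(c(x))\cdot m'(c(x-e)),\;2\bigr).\]
The points $x$ and $x-e$ never both lie in the open cube, so
$x\mapsto c(x)\wedge c(x-e)$ is the constant map to the base
point. The product is therefore strictly zero, and $j$ is an
algebra map.

Collapsing $G$ to a point gives a homotopy equivalence of modules
$p:D\to B^{S^d}$ with $pi=id$. The map $pj$ is a weak equivalence,
because $c$ is a based homotopy equivalence and the constant
functions split the fibre sequence $F(S^d,B)\to B^{S^d}\to B$.
Hence $i$ and $j$ are weak equivalences.
\end{proof}

\begin{theorem}\label{loops}
Let $f:A\to B$ be a map of $R$-algebras with $A$ $q$-cofibrant.
For every $d\geq1$ there is a weak equivalence
\[\Omega^d(F_{R-alg}(A,B),f)\simeq
\Omega^\infty{\bf Der}_R(A,\Sigma^{-d}B).\]
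\end{theorem}
\begin{proof}
By the definition of a cotensor, $F_{R-alg}(A,B^{S^d})$ is the
space of unbased maps $S^d\to F_{R-alg}(A,B)$. So the left side is
the homotopy fibre over $f$ of
$F_{R-alg}(A,B^{S^d})\to F_{R-alg}(A,B)$. The functor
$F_{R-alg}(A,-)$ preserves weak equivalences, so Proposition
\ref{zig} lets us replace $B^{S^d}$ by $B\vee\Omega^dB$. The
homotopy fibre is then the right side, by Proposition \ref{der}.
\end{proof}

\begin{rem}
A reader willing to work in $\infty$-categories can obtain Theorem
\ref{loops} from Lemma \ref{res} without quoting Proposition
\ref{der}. The following is the usual reduction to free algebras,
applied to the fibre sequence of Dwyer and Hess
\cite[Theorem 3.11]{DH}. It is not needed elsewhere.

Let $Z(A)$ be the space of triples $(f,g,u)$. Here $f,g:A\to B$
are algebra maps, through which $A$ acts on $B$ from the left and
right, and $u:A\to B$ is a bimodule map with a path from $u(1)$ to
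$1$. We claim that $(f,g,u)\mapsto f$ is an equivalence. If
$A=T(X)$, then $u$ amounts to a path from $f|_X$ to $g|_X$ by
Lemma \ref{res}, and the claim follows. In general
\[Z(A)=F_{R-alg}(A,B)^2\times_{F_{R-alg}(A^e,B^e)}
\mathrm{Map}\bigl((A^e,A),(B^e,B)\bigr)\times_{\Omega^\infty B}\{1\},\]
where $\mathrm{Map}$ refers to pairs (algebra, module). Geometric
realizations of algebras and of such pairs are computed on
underlying $R$-modules \cite[3.2.3.1]{HA} and commute with
$\wedge$. So $Z$, like $F_{R-alg}(-,B)$, turns them into
totalizations. Every algebra is a realization of free ones
\cite[4.7.3.14]{HA}, which proves the claim.

Thus for fixed $f$ the space of pairs $(g,u)$ is contractible, and
its fibre over $g=f$ is $\Omega(F_{R-alg}(A,B),f)$. This is also
the fibre over $1$ of
$\Omega^\infty{\bf THH}_R(A,B)\to\Omega^\infty B$. Subtracting its
point $u=f$ identifies it with the fibre over $0$, which is
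$\Omega^\infty\Sigma^{-1}{\bf Der}_R(A,B)$ by (\ref{thh}). This is
the case $d=1$, and looping gives the others.
\end{rem}

\section{Multiplicative maps out of $MU$}
In this section $R=S$, and $E$ is a complex orientable commutative
$S$-algebra, the case of interest being $E=MU$. We take $E$ and
$MU$ to be $q$-cofibrant as commutative algebras, so that
$E\wedge MU$ is the derived smash product \cite[VII.6]{EKMM}. Let
$\rho:E\to E_\Q$ be the rationalization, a map of commutative
algebras \cite[VIII.2]{EKMM}.

\begin{defi}[{\cite[Definition 5.3]{L2}}]
An element $f\in[MU,E]_a$ is \emph{$\Q$-preferred} if its
rationalization comes from $[MU_\Q,E_\Q]_c$.
\end{defi}
By the universal property of rationalization, for associative and
for commutative algebras, this says that $\rho f$ comes from
$[MU,E_\Q]_c$.

\begin{theorem}\label{main}
Every element of $Mult(MU,E)$ has a $\Q$-preferred lift to
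$[MU,E]_a$, and there is only one if $E_*$ is torsion-free. In
particular $[MU,MU]_a\to Mult(MU,MU)$ has exactly one section with
$\Q$-preferred values, and this section is a homomorphism of
monoids.
\end{theorem}

We prepare for the proof with one construction and three lemmas.
Recall from \cite[Part II, Lemma 4.5]{Ada} that
\[E_*MU=E_*[b_1,b_2,\ldots],\qquad |b_i|=2i.\]
For a map $f$ from $MU$ to an $E$-module $C$ let
$\bar f:E\wedge MU\to C$ be its $E$-linear extension. Since
$E\wedge MU$ is a free $E$-module, a map of spectra $f:MU\to E$ is
determined up to homotopy by $\bar f_*:E_*MU\to E_*$. If $f$ is
multiplicative then $\bar f_*$ is a ring homomorphism. Hence
\begin{equation}\label{det}
f\in Mult(MU,E)\text{ is determined by the elements }
\bar f_*(b_i)\in\pi_{2i}E.
\end{equation}

Let $S^{2i}$ now denote the sphere cell $S$-module and put
$T_i=T(S^{2i})$. We need a $q$-cofibrant model $P$ of the algebra
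$T_1\wedge T_2\wedge\ldots$. Starting from $P_0=S$, Lemma
\ref{adj} gives $q$-cofibrations $P_{n-1}\to P_n$ and weak
equivalences $w_n:P_n\to P_{n-1}\wedge T_n$ under $P_{n-1}$. These
compose to weak equivalences $P_n\to T_1\wedge\ldots\wedge T_n$.
Let $P$ be the colimit of the $P_n$, and let $x_i\in\pi_{2i}P$
correspond to the generator of $T_i$. As a spectrum, $P$ is
equivalent to a wedge of spheres indexed by the monomials in the
$x_i$.

Let $C$ be a commutative algebra, so that $\mu:C\wedge C\to C$ is
an algebra map, and let $c=(c_1,c_2,\ldots)$ be a sequence with
$c_i\in\pi_{2i}C$. Represent $c_i$ by an algebra map $T_i\to C$.
Then
\begin{equation}\label{sec}
s_n:F_{S-alg}(P_{n-1},C)\longrightarrow F_{S-alg}(P_n,C),\qquad
s_n(g)=\mu\circ(g\wedge c_n)\circ w_n
\end{equation}
is a continuous section of the restriction map. Applying
$s_1,s_2,\ldots$ in turn to the unit of $C$ produces an algebra
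map $\varphi_c:P\to C$.

\begin{defi}
The elements $\varphi_c\in[P,C]_a$ are called \emph{product maps}.
\end{defi}
The construction is continuous in the chosen representatives, so
the class $\varphi_c$ depends only on $c$. It sends $x_i$ to
$c_i$. For a map $h:C\to C'$ of commutative algebras we have
\begin{equation}\label{nat}
h\circ\varphi_c=\varphi_{h_*c}.
\end{equation}
In particular $b=(b_1,b_2,\ldots)$ defines a product map
$\varphi_b:P\to E\wedge MU$.

\begin{lem}\label{theta}
For a commutative $E$-algebra $C$ the map
\[\theta:[MU,C]_a\longrightarrow[P,C]_a,\qquad
\theta(f)=\bar f\circ\varphi_b\]
is a bijection, natural in $C$, and
$\theta(f)_*(x_i)=\bar f_*(b_i)$.
\end{lem}
\begin{proof}
The map of $E$-algebras $E\wedge P\to E\wedge MU$ extending
$\varphi_b$ carries the basis of monomials in the $x_i$ to the
basis of monomials in the $b_i$. So it is a weak equivalence, and
$\theta$ is the composite of the bijections
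\[[MU,C]_a\cong[E\wedge MU,C]_{E-alg}\cong
[E\wedge P,C]_{E-alg}\cong[P,C]_a.\qedhere\]
\end{proof}

\begin{lem}\label{pref}
An element $f\in[MU,E]_a$ is $\Q$-preferred if and only if
$\rho\circ\theta(f)$ is a product map.
\end{lem}
\begin{proof}
By Lemma \ref{theta} it suffices to show that $\theta$ carries the
image of $[MU,E_\Q]_c$ onto the set of product maps $P\to E_\Q$.
If $h:MU\to E_\Q$ is a map of commutative algebras then so is
$\bar h$, and $\theta(h)=\varphi_{\bar h_*b}$ by (\ref{nat}). It
remains to see that every sequence occurs as $\bar h_*b$. Let $L$
be the free commutative $E$-algebra on
$\bigvee_iE\wedge S^{2i}$. Since symmetric groups are rationally
acyclic and the spheres are even, $\pi_*L\otimes\Q$ is the
polynomial ring over $E_*\otimes\Q$ on the given generators. So
the map $L\to E\wedge MU$ defined by $b$ is a rational
equivalence. Therefore $h\mapsto\bar h_*b$ is a bijection from
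$[MU,E_\Q]_c$ to $\prod_i\pi_{2i}E_\Q$.
\end{proof}

These two lemmas give the existence of lifts. The third is needed
only for uniqueness.

\begin{lem}\label{rigid}
Suppose that $E_*$ is torsion-free. Let $g,\varphi_c\in[P,E]_a$,
the latter a product map. If $\rho g=\rho\varphi_c$ in
$[P,E_\Q]_a$, then $g=\varphi_c$.
\end{lem}
\begin{proof}
Let $C$ be $E$ or $E_\Q$. The spaces $Y_n(C)=F_{S-alg}(P_n,C)$
form a tower of fibrations with limit $F_{S-alg}(P,C)$. Base them
at the restrictions of $\varphi_c$, respectively $\rho\varphi_c$,
and let $V_n(C)$ be the fibre of $Y_n(C)\to Y_{n-1}(C)$. The
sections (\ref{sec}) preserve base points, so all the maps
$\pi_1Y_n(C)\to\pi_1Y_{n-1}(C)$ are onto. This has two
consequences. First, the sequences of pointed sets
\begin{equation}\label{ex}
*\longrightarrow\pi_0V_n(C)\longrightarrow\pi_0Y_n(C)
\longrightarrow\pi_0Y_{n-1}(C)
\end{equation}
are exact. Second, $\lim^1\pi_1Y_n(E)$ is trivial. By the Milnor
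sequence \cite[IX.3.1]{BK} it is then enough to show that
$g|_{P_n}$ lies in the base component of $Y_n(E)$ for each $n$.

We check that $\pi_0V_n(E)\to\pi_0V_n(E_\Q)$ is injective. Smash
products in this paragraph are derived. Put $A=P_{n-1}$. Since $C$
is commutative, $A^e$ acts on it through the algebra map
$\mu(\varphi_c\wedge\varphi_c):A^e\to E$. By Lemma \ref{adj} and
extension of scalars,
\[\pi_0V_n(C)\cong[\Sigma^{2n}A,C]_{A^e-mod}\cong
[\Sigma^{2n}E\wedge_{A^e}A,\,C]_{E-mod}.\]
On $A\simeq T_1\wedge\ldots\wedge T_{n-1}$ the map $\varphi_c$ is
the product of the maps $c_i:T_i\to E$. Thus $E\wedge_{A^e}A$ is
the smash product over $E$ of the modules $E\wedge_{T_i^e}T_i$ for
$i<n$. By Lemma \ref{res} the $i$th of these is the cofibre of
$c_i-c_i=0:\Sigma^{2i}E\to E$, that is, $E\vee\Sigma^{2i+1}E$. So
$\pi_0V_n(C)$ is, naturally in $C$, a finite product of homotopy
groups of $C$. As $E_*\to E_*\otimes\Q$ is injective, the
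assertion follows.

Now argue by induction, $Y_0(E)$ being a point. If $g|_{P_{n-1}}$
lies in the base component, then the class of $g|_{P_n}$ comes
from some $\alpha\in\pi_0V_n(E)$. By hypothesis $\rho\alpha$ maps
to the base point of $\pi_0Y_n(E_\Q)$. So $\rho\alpha$ is the base
point by (\ref{ex}), and $\alpha$ is the base point by
injectivity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Given $f\in Mult(MU,E)$, put $c=\bar f_*b$ and
\[\sigma(f)=\theta^{-1}(\varphi_c)\in[MU,E]_a.\]
The $E$-linear extension of $\sigma(f)$ sends $b_i$ to $c_i$ by
Lemma \ref{theta}, so $\sigma(f)$ lifts $f$ by (\ref{det}). It is
$\Q$-preferred by Lemma \ref{pref}, because
$\rho\varphi_c=\varphi_{\rho_*c}$.

Let $f'$ be any $\Q$-preferred lift of $f$. Then $\rho\theta(f')$
is a product map. It sends $x_i$ to $\rho_*c_i$, so it equals
$\rho\varphi_c$. If $E_*$ is torsion-free, Lemma \ref{rigid} gives
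$\theta(f')=\varphi_c$, that is, $f'=\sigma(f)$.

This applies to $E=MU$, whose coefficient ring is torsion-free.
The identity of $MU$ is $\Q$-preferred, and so is a composite of
$\Q$-preferred self-maps. Uniqueness therefore forces
$\sigma(id)=id$ and
$\sigma(f_1\circ f_2)=\sigma(f_1)\circ\sigma(f_2)$.
\end{proof}

\begin{rem}
The theorem also applies to $E=MU_{(p)}$. Maps from $MU$ to a
$p$-local target extend uniquely over $MU_{(p)}$, so the same
argument gives a section
$Mult(MU_{(p)},MU_{(p)})\to[MU_{(p)},MU_{(p)}]_a$ which respects
composition. In particular Quillen's idempotent lifts to an
idempotent in the homotopy category of $S$-algebras. This is the
input for the application to $BP$ in \cite{L2}.
\end{rem}

\begin{thebibliography}{99}
\bibitem{Ada} J.~F.~Adams, \emph{Stable homotopy and generalised
homology}, University of Chicago Press, 1974.
\bibitem{AB} O.~Antol\'{\i}n-Camarena and T.~Barthel, \emph{A
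simple universal property of Thom ring spectra}, J. Topol. 12
(2019), 56--78; arXiv:1411.7988.
\bibitem{BK} A.~K.~Bousfield and D.~M.~Kan, \emph{Homotopy limits,
completions and localizations}, Lecture Notes in Math. 304,
Springer, 1972.
\bibitem{CM} S.~G.~Chadwick and M.~A.~Mandell, \emph{$E_n$
genera}, Geom. Topol. 19 (2015), 3193--3232; arXiv:1310.3336.
\bibitem{DS} D.~Dugger and B.~Shipley, \emph{Postnikov extensions
of ring spectra}, Algebr. Geom. Topol. 6 (2006), 1785--1829.
\bibitem{DH} W.~Dwyer and K.~Hess, \emph{Long knots and maps
between operads}, Geom. Topol. 16 (2012), 919--955;
arXiv:1006.0874.
\bibitem{EKMM} A.~D.~Elmendorf, I.~Kriz, M.~A.~Mandell and
J.~P.~May, \emph{Rings, modules, and algebras in stable homotopy
theory}, Math. Surveys Monogr. 47, Amer. Math. Soc., 1997.
\bibitem{HL} G.~Heuts and M.~Land, \emph{Formality of
$\mathbb E_n$-algebras and cochains on spheres}, arXiv:2407.00790.
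\bibitem{HHR} M.~A.~Hill, M.~J.~Hopkins and D.~C.~Ravenel,
\emph{On the nonexistence of elements of Kervaire invariant one},
Ann. of Math. 184 (2016), 1--262.
\bibitem{KT} J.~R.~Klein and S.~Tilson, \emph{On the moduli space
of $A_\infty$-structures}, arXiv:1410.7089.
\bibitem{L1} A.~Lazarev, \emph{Homotopy theory of $A_\infty$ ring
spectra and applications to $MU$-modules}, $K$-Theory 24 (2001),
243--281.
\bibitem{L2} A.~Lazarev, \emph{Spaces of multiplicative maps
between highly structured ring spectra}, arXiv:math/0209388.
\bibitem{HA} J.~Lurie, \emph{Higher algebra}, 2017.
\end{thebibliography}
\end{document}
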